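\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtcolorbox{framedtext}{sharp corners,colback=white,boxrule=.8pt}
\newcommand{\summary}[1]{\begin{framedtext}\textbf{Section summary.} #1\end{framedtext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Hom}{\mathsf{Hom}}
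\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\isset}{\mathsf{isSet}}
\newcommand{\sep}{\mathsf{separated}}
\newcommand{\defeq}{\vcentcolon\equiv}

\title[Separated Types Need Not Be Sets]{Separated Types Need Not Be Sets \\[.2cm]
\small Hedberg's Theorem Is Optimal without Function Extensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedberg's theorem says that a type with decidable equality is a set. Its standard generalisation asks only that equality is stable under double negation, but is proved using function extensionality. We show that this assumption cannot be removed. In fact, intensional Martin-L\"of type theory has a model in which \emph{every} type has stable equality while uniqueness of identity proofs fails. It follows that Hedberg's theorem is optimal: a one-variable propositional condition on the identity types of a type provably makes it a set if and only if the condition implies decidability. For every $m$, we also give a model with a type that has stable equality and is not an $m$-type.

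The models interpret the empty type as a type of exceptions without closed terms. The exceptions are chosen so that a path can be recovered from a proof of its double negation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Recognising Sets in Type Theory}

An identity type of intensional Martin-L\"of type theory (MLTT) can have more than one element. The groupoid model of Hofmann and Streicher~\cite{HS} shows that \emph{uniqueness of identity proofs} (UIP) is not derivable, and homotopy type theory~\cite{hott} is built on this freedom. Much of ordinary mathematics nevertheless takes place in \emph{sets}, the types which do satisfy UIP, so one needs criteria for recognising them.

The best known criterion is due to Hedberg~\cite{hedberg}: a type with decidable equality is a set. This is a theorem of plain MLTT. Decidability is too much to ask of function spaces or of the real numbers, and the usual constructive substitute is that the type is \emph{separated}, meaning that $\neg\neg(x=y)$ implies $x=y$. Kraus, Escard\'o, Coquand, and Altenkirch~\cite{keca13,keca} prove that separated types are sets, a result which also appears as \cite[Cor.~7.2.3]{hott}. Unlike Hedberg's theorem, it assumes function extensionality. It is pointed out in \cite[Sec.~3]{keca} that extensionality for functions into the empty type is enough. Whether any extensionality is needed has, as far as we know, remained open.

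\begin{framedtext}
\textbf{Problem:} Does plain MLTT prove that separated types are sets? If not, does UIP at least follow when \emph{all} types are separated? Which logical conditions can replace decidability in Hedberg's theorem?
\end{framedtext}

\noindent
The answer to the first two questions is negative.

\begin{theorem}\label{thm:main}
There is a consistent model of MLTT in which every type, in every context and every universe, is separated, and which has a closed type $X:\UU_0$ with a closed term of $\neg\,\isset(X)$.
\end{theorem}

For the third question, let $\varphi(a)$ be a propositional formula in one variable. Reading $\wedge,\vee,\to,\bot$ as $\times,+,\to,\zero$ turns it into an operation on types. The corresponding version of Hedberg's theorem is
\[
H_\varphi\defeq (X:\UU_0)\to\big((x\,y:X)\to\varphi(x=y)\big)\to\isset(X).
\]
We write $\vdash$ for entailment in intuitionistic propositional logic.

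\begin{theorem}\label{thm:optimal}
MLTT proves $H_\varphi$ if and only if $\varphi\vdash a\vee\neg a$.
\end{theorem}

The idea behind the models is as follows. We interpret the empty type as a type $T$ of exceptions. A proof of $\neg\neg P$ then becomes a functional $h:(P\to T)\to T$, which we can apply to test functions. If $T$ has enough symmetries, $h$ must either produce an exception of its own or reveal an element of $P$. The same symmetries ensure that $T$ has no closed term, so that the model is consistent.

\subsubsection*{Related work}
Models which refute function extensionality have been given by Streicher~\cite{streicher}, von Glehn~\cite{glehn}, and Boulier, P\'edrot, and Tabareau~\cite{bpt}. Cavallo and H\"ofer~\cite{ch} use von Glehn's model to show that a weak form of univalence does not imply it. Distinguishing pointwise equal functions is necessary for our purpose, but we need more: the path $p$ has to be recoverable from $\lambda k.\,k\,p$, uniformly in its endpoints.

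Replacing falsity by another proposition is Friedman's translation~\cite{friedman}. Its extension to dependent types is the exceptional translation of P\'edrot and Tabareau~\cite{pt}, and Section~\ref{sec:exceptions} is a semantic version of their construction. Herbelin~\cite{herbelin} uses a fresh exception to extract a witness from a double negation, and P\'edrot~\cite{pedrot} combines exceptions with presheaves to validate Markov's principle. Our description of functionals on the generic type of exceptions is close to the duality for generic models studied by Blechschmidt~\cite{blechschmidt}, and it uses the familiar view of ultrafilters as natural operations (see Leinster~\cite{leinster}). Our contribution is the choice of exceptions which can recover paths in a symmetric way, together with a class of groupoids, closed under all type formers, for which this always works.

\subsubsection*{Overview of the paper}
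Section~\ref{sec:hedberg} recalls Hedberg's argument, and Section~\ref{sec:exceptions} adds exceptions to an arbitrary model. In Section~\ref{sec:two}, two exceptions give an elementary example of a separated type which is not a set, and we extend it to all truncation levels. Theorem~\ref{thm:main} is proved in Section~\ref{sec:generic} and Theorem~\ref{thm:optimal} in Section~\ref{sec:consequences}. Section~\ref{sec:open} lists open problems.

\subsubsection*{Specification of the type theory}
MLTT has $\Pi$-types, $\Sigma$-types, and a unit type $\one$, all with their judgmental $\beta$- and $\eta$-rules. It has $\zero$, binary sums, $\N$, and identity types with the usual dependent eliminators and $\beta$-rules, as well as a cumulative hierarchy of universes. We write $(x:A)\to B$ for dependent function types, $\neg A$ for $A\to\zero$, and $\equiv$ for judgmental equality.

A \emph{model} is a category with families~\cite{dybjer} supporting these type formers. Universes are given by subpresheaves $\Ty_0\subseteq\Ty_1\subseteq\ldots$ of $\Ty$, each closed under the type formers, and by closed types $\UU_i$ in $\Ty_{i+1}$ with natural bijections $\El:\Tm(\Gamma,\UU_i)\cong\Ty_i(\Gamma)$. A model is \emph{consistent} if $\zero$ has no closed term. To interpret the universes, we work in ZFC with infinitely many inaccessible cardinals. We let $\kappa_0<\kappa_1<\ldots$ be the \emph{first} $\omega$ of them.

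\section{Hedberg's Argument and the Role of Extensionality}\label{sec:hedberg}

A type is a \emph{proposition} if any two of its elements are equal, and a \emph{set} if its identity types are propositions. We put
\[
\sep(X)\defeq(x\,y:X)\to\neg\neg(x=y)\to(x=y).
\]
A function $f$ is \emph{weakly constant} if $f\,a=f\,b$ for all $a,b$. A \emph{weak propositional truncation} of $A$ is a proposition $\|A\|$ with a map $|{-}|:A\to\|A\|$, such that every map from $A$ to a proposition $Q$ yields a map $\|A\|\to Q$~\cite{keca}.

\begin{lemma}[\cite{hedberg,keca}]\label{lem:hedberg}
MLTT proves that $X$ is a set under each of the following assumptions:
\begin{enumerate}
\item $X$ has decidable equality;
\item $X$ is separated, and function extensionality holds;
\item $X$ is separated, and its identity types have weak propositional truncations.
\end{enumerate}
\end{lemma}
\begin{proof}
For any family of functions $f_{x,y}:(x=y)\to(x=y)$, path induction gives
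\begin{equation}\label{eq:hedberg}
p=f_{x,x}(\refl)^{-1}\cdot f_{x,y}(p).
\end{equation}
It thus suffices to find a weakly constant such family. In case (1), return the path given by the decision, if there is one, and use the identity otherwise. In the other cases, let $s:\sep(X)$. In case (2), use $p\mapsto s(\lambda k.\,k\,p)$, which factors through the proposition $\neg\neg(x=y)$. In case (3), use the composite $(x=y)\to\|x=y\|\to\neg\neg(x=y)\to(x=y)$, whose middle map exists since $\zero$ is a proposition.
\end{proof}

Equation \eqref{eq:hedberg} also shows what a counterexample must look like. For any $s:\sep(X)$, the map $p\mapsto s(\lambda k.\,k\,p)$ has a left inverse. If $X$ has two different loops, their double negations must therefore be different as well, and $s$ must be able to tell them apart.

\summary{Separated types are sets as soon as double negation can be made to forget the path it came from. In a countermodel, it has to remember this path.}

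\section{Models with Exceptions}\label{sec:exceptions}

Fix a model $\MM$ and a closed type $T$ in $\Ty_0$. The following construction is essentially that of P\'edrot and Tabareau~\cite{pt}. We spell it out since we need the $\eta$-rules and the precise form of the identity types.

\begin{definition}[exception model]
The category with families $\MM^T$ has the contexts and substitutions of $\MM$. A type over $\Gamma$ is a pair $(A,r_A)$ of a type $A$ of $\MM$ over $\Gamma$ and a term $r_A:T\to A$. Its terms, its context extension, and its universe level are those of the \emph{underlying type} $A$.
\end{definition}

\begin{lemma}\label{lem:exceptions}
$\MM^T$ is a model of MLTT. Its empty type has underlying type $T$, and its identity type of $a$ and $b$ has underlying type $(a=b)+T$.
\end{lemma}
\begin{proof}
We interpret the type formers as follows, with all operations in the second and third columns taken in $\MM$.
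\[
\begin{array}{l|l|l}
\text{type former}&\text{underlying type}&r\,t\\ \hline
\Pi & (a:A)\to B\,a & \lambda a.\,r_{B\,a}\,t\\
\Sigma & \Sigma(a:A).\,B\,a & (r_A\,t,\ r_{B(r_A\,t)}\,t)\\
\one & \one & \star\\
\zero & T & t\\
+ & (A+B)+T & \inr\,t\\
= & (a=b)+T & \inr\,t\\
\N & \N\times(\one+T) & (0,\inr\,t)\\
\UU_i & \Sigma(c:\UU_i).\,(T\to\El\,c) & (\El^{-1}\one,\ \lambda t'.\,\star)
\end{array}
\]
The terms for $\Pi$, $\Sigma$, and $\one$ are those of $\MM$, so their $\beta$- and $\eta$-rules hold. By $\eta$ for $\Sigma$, terms of the universe correspond bijectively and naturally to pairs $(A,r_A)$ with $A$ in $\Ty_i$.

For the remaining type formers, let $(C,r_C)$ be the motive of an elimination. The eliminator of $\zero$ sends $t$ to $r_{C(t)}\,t$. The constructors of sums and of identity types are those of $\MM$ followed by $\inl$. Their eliminators first make a case distinction. On $\inl\,z$ they apply the eliminator of $\MM$ with motive $C(\inl\,{-})$, and on $\inr\,t$ they return $r_{C(\inr\,t)}\,t$. The $\beta$-rules concern only the first case and follow from those of $\MM$.

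For $\N$, zero is $(0,\inl\,\star)$ and the successor of $(n,e)$ is $(\suc\,n,e)$. We eliminate $(n,e)$ by induction on $n$ with motive $C({-},e)$, using the given successor case. The base case is the given zero case if $e$ is $\inl\,\star$, and it is $r_{C(0,\inr\,t)}\,t$ if $e$ is $\inr\,t$. Both $\beta$-rules hold, using $\eta$ for $\Sigma$ and $\one$.

All these definitions are composites of operations of $\MM$. They therefore commute with substitution and respect universe levels.
\end{proof}

\begin{definition}
A type $A$ of $\MM$, in any context, is \emph{decodable} if $\MM$ has a term
\[
d:(x\,y:A)\to\big(((x=y)\to T)\to T\big)\to(x=y)+T.
\]
\end{definition}

\begin{lemma}\label{lem:criterion}
In the above situation:
\begin{enumerate}
\item $\MM^T$ is consistent if and only if $T$ has no closed term in $\MM$.
\item If $A$ is decodable, then $(A,r)$ is separated in $\MM^T$ for every $r$.
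\item If $\MM$ has a term of $\neg(u=v)$ for $u,v:A$, then so does $\MM^T$ for $u,v:(A,r)$.
\item Let $A$ be a closed type with closed terms $b:A$ and $\ell:b=b$, and a term of $\neg(\refl=\ell)$. Then $\MM^T$ has a closed term of $\neg\,\isset(A,\lambda t.\,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate. For (2), a proof of $\neg\neg(x=y)$ in $\MM^T$ is a term $h:(((x=y)+T)\to T)\to T$. We send it to $d\,x\,y\,(\lambda k.\,h\,[k,\id_T])$, which has the required type $(x=y)+T$. For (3), we need a map $(u=v)+T\to T$, and we use the given refutation on the left summand and the identity on the right one. For (4), injectivity of $\inl$ gives $\neg(\inl\,\refl=\inl\,\ell)$ in $\MM$. By (3), $\inl\,\refl$ and $\inl\,\ell$ are two different loops in $\MM^T$.
\end{proof}

\summary{It suffices to find a model with a type $T$ that has no closed term, and with a pointed type that is decodable and has a non-trivial loop.}

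\section{A First Counterexample: Two Exceptions}\label{sec:two}

\subsection{Groupoids in a presheaf topos}

Let $\EE$ be the topos of set-valued functors on a category in $V_{\kappa_0}$. It models extensional type theory, with universes $\VV_i$ obtained from the $\kappa_i$ as in~\cite{HSuniv}. We call the types of this internal language \emph{sets}, and we always assume that they lie in some $\VV_i$. The construction of the groupoid model~\cite{HS} uses neither choice nor excluded middle (cf.~\cite{cmr}). Carried out in $\EE$, it gives a model $\GG(\EE)$ of MLTT.

We recall what we need. Contexts are groupoids, and types are functors into groupoids. The universe $\UU_i$ is the groupoid of $\VV_i$-small groupoids and their isomorphisms. The identity type $x=y$ is the hom-set $\Hom(x,y)$, regarded as a discrete groupoid. Function types and sums of discrete families are the discrete families of function sets and disjoint unions. A term of a discrete family is a choice of elements which is invariant under transport. In particular, a closed set $T$ gives a closed discrete type whose closed terms are the global elements of $T$.

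We write $\BB$ for the groupoid with a single object $b$ and automorphism group $\Z/2$. It satisfies the hypotheses of Lemma~\ref{lem:criterion}(4).

\begin{definition}[decoder]
Consider, in $\EE$, a class of sets which is closed under bijections. A \emph{decoder} for it assigns an element $d_P(h)\in P+T$ to each $P$ in the class and each $h:T^P\to T$. We require that
\[
d_{P'}\big(\lambda k.\,h(k\circ\sigma)\big)=(\sigma+\id_T)\big(d_P(h)\big)
\]
for every bijection $\sigma:P\to P'$.
\end{definition}

\begin{lemma}\label{lem:decoder-term}
Let $A$ be a type over $\Gamma$ in $\GG(\EE)$. If the hom-sets of all groupoids $A(\gamma)$ belong to a class with a decoder, then $A$ is decodable.
\end{lemma}
\begin{proof}
We need a term of the discrete family $(x=y)+T$ in the context of tuples $(\gamma,x,y,h)$. We choose $d_P(h)$, where $P$ is the set $\Hom_{A(\gamma)}(x,y)$. A morphism $(\gamma,x,y,h)\to(\gamma',x',y',h')$ induces a bijection $\sigma:P\to P'$ by transport, and $h'=\lambda k.\,h(k\circ\sigma)$. Invariance under transport is thus exactly the condition on a decoder.
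\end{proof}

\subsection{The example}

\begin{theorem}\label{thm:two}
There is a consistent model of MLTT with a closed separated type $X:\UU_0$ and a closed term of $\neg\,\isset(X)$.
\end{theorem}
\begin{proof}
Let $\EE$ be the topos of $\Z/2$-sets and $T$ the free orbit. Then $T$ has no global element, while internally it has exactly two elements. Let $\tau:T\to T$ exchange them.

We define a decoder for the class of two-element sets. If $P$ is such a set, there are exactly two bijections $P\to T$. Call them $e$ and $\tau e$. For $h:T^P\to T$, put
\[
d_P(h)\defeq
\begin{cases}
\inr\,h(e)&\text{if }h(\tau e)=h(e),\\
\inl\,e^{-1}(h(e))&\text{if }h(\tau e)=\tau(h(e)).
\end{cases}
\]
Exactly one of the cases applies. In both, the result is unchanged when $e$ is replaced by $\tau e$. Hence $d_P$ is well defined, and it commutes with a bijection $\sigma:P\to P'$, as one sees by using $e\circ\sigma^{-1}$ for $P'$.

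By Lemma~\ref{lem:decoder-term}, $\BB$ is decodable. By Lemma~\ref{lem:criterion}, the type $X\defeq(\BB,\lambda t.\,b)$ of $\GG(\EE)^T$ is as required.
\end{proof}

\subsection{Higher truncation levels}

The same argument works with Eilenberg--Mac\,Lane spaces in place of two-element sets.

\begin{theorem}\label{thm:higher}
For every $m\geq0$, there is a consistent model of MLTT with a closed separated type $X$ and a closed term showing that $X$ is not an $m$-type.
\end{theorem}
\begin{proof}
The case $m=0$ is Theorem~\ref{thm:two}, so let $m\geq1$. Let $B$ be a Kan complex $K(\Z/2,m+1)$ with base point $b$. Take for $\MM$ the simplicial model~\cite{kl} sliced over the context $z:B$, and let $T\defeq(z=b)$. Since $B$ is not contractible, $T$ has no closed term.

For $x,y:B$, write $P$ for $x=y$ and $I$ for the type of equivalences $P\simeq T$. We claim that
\[
c:P+T\to(I\to T),\qquad c(\inl\,p)\defeq\lambda e.\,e\,p,\qquad c(\inr\,t)\defeq\lambda e.\,t
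\]
is an equivalence. This can be checked on the fibre over $x=y=z=b$, where $P$ and $T$ are both $K\defeq K(\Z/2,m)$. The space of pointed self-maps of $K$ is equivalent to the discrete set $\mathrm{Hom}(\Z/2,\Z/2)$. Hence the space of all self-maps has two components, the null maps and the equivalences, and evaluation at a point maps each of them to $K$ by an equivalence. In particular $I\simeq K$, so that $I\to T$ has the same description, with evaluation at $\id\in I$. The map $c$ sends $T$ to the null maps and $P$ to the equivalences. On each summand, it is a section of evaluation at $\id$. This proves the claim.

Restricting a functional $(P\to T)\to T$ to $I$ and applying $c^{-1}$ shows that $B$ is decodable. Thus $X\defeq(B,\lambda t.\,b)$ is separated in the consistent model $\MM^T$.

Let $X_j$ be the $j$-fold loop type of $X$ at $b$, formed in $\MM^T$. As $\inl$ is an embedding, induction on $j\geq1$ shows that the underlying type of $X_j$ is equivalent to $\Omega^jB+T$, pointed in the left summand. Since $\Omega^{m+1}B$ has two components, Lemma~\ref{lem:criterion}(3) gives two different closed terms of $X_{m+1}$. If $X$ were an $m$-type, $X_{m+1}$ would be a proposition.
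\end{proof}

\summary{Two exceptions which can be exchanged are enough to make a type with a non-trivial loop separated. Separatedness puts no bound on the truncation level.}

\section{Generic Exceptions: Making Every Type Separated}\label{sec:generic}

To prove Theorem~\ref{thm:main}, we need a decoder for a class which contains the hom-sets of all types. This includes types that depend on $T$, such as function types into $T$, and it includes the universes.

Let $\CC$ be the category of non-empty countable sets and all functions. We tacitly replace it by an equivalent category in $V_{\kappa_0}$. From now on, $\EE$ is the topos of covariant functors $\CC\to\mathsf{Set}$, and $T$ is the inclusion, $T(w)=w$. The two maps $1\to2$ show that $T$ has no global element. Every $w$ maps to a set with two different elements, so that
\begin{equation}\label{eq:nontrivial}
\neg\,\forall t,t'\in T.\ t=t'
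\end{equation}
holds in $\EE$. Unless stages are mentioned, all statements in the next two subsections are made in the internal language of $\EE$.

\subsection{Locally constant sets}

A set $P$ at stage $w$ is a functor on $w/\CC$. This category has the terminal object $w\to1$. We write $P(v)$ for the value at an object $w\to v$.

\begin{definition}
A set $L$ at stage $w$ is \emph{locally constant} if all its transition maps are bijective. For any $P$, we write $\widehat P$ for the constant functor with value $P(1)$, and $\eta:P\to\widehat P$ for the map given by the transitions $P(v)\to P(1)$.
\end{definition}

These notions are stable under change of stage, so they make sense internally. The operation $P\mapsto\widehat P$ is a functor which preserves injections, and $\eta$ is natural. It is a bijection when $P$ is locally constant.

\begin{lemma}\label{lem:constant}
Locally constant sets have the following properties.
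\begin{enumerate}
\item They have decidable equality.
\item They are closed under dependent sums over locally constant sets, and under dependent products over arbitrary sets.
\item If $L$ is locally constant, every $h:T^L\to T$ is either a constant function or the evaluation at some $\ell\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue at a stage $w$. Claim (1) holds because transition maps are injective, and the claim about sums is clear.

Let $L$ be a locally constant family over $I$. An element of its product at stage $v$ is a natural choice of elements $s(v',i)\in L(v',i)$, for all $v\to v'$ and $i\in I(v')$. The transition along $v'\to1$ is bijective. Hence $s$ is determined by its values at $v'=1$, and these values can be chosen freely. The product at stage $v$ is therefore $\prod_{i\in I(1)}L(1,i)$, independently of $v$. This proves (2).

For (3), we may assume that $L$ is the constant functor on an ordinary set, which we also call $L$. Then $T^L(v)=v^L$, and $h$ is a family of functions $h_u:v^L\to v$, natural in $u:w\to v$. For a countable set $N$, possibly empty, and $k:L\to N$, define
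\[
m(k)\defeq h_{\inl}(\inr\circ k)\in w+N,\qquad\text{where }\inl:w\to w+N.
\]
Naturality gives, for $g:N\to N'$ and for $k':L\to v$,
\begin{equation}\label{eq:natural}
m(g\circ k)=(\id_w+g)(m(k)),\qquad h_u(k')=[u,\id_v](m(k')).
\end{equation}
Consider the unique map $L\to1$. If $m$ sends it to some $t\in w$, then \eqref{eq:natural} shows that $m(k)=t$ for all $k$, and that $h$ is constant with value $t$.

Otherwise, $m(k)\in N$ for all $k:L\to N$. Let $\mathcal F$ be the set of those $S\subseteq L$ whose characteristic function is sent to $1$ by $m$. Taking for $g$ the characteristic function of $\{n\}$, we see that $m(k)=n$ if and only if $k^{-1}(n)\in\mathcal F$. Thus, whenever $L$ is divided into countably many disjoint and possibly empty parts, exactly one part lies in $\mathcal F$. This says that $\mathcal F$ is a countably complete ultrafilter.

By Ulam's theorem, a set with a non-principal countably complete ultrafilter is at least as large as some measurable cardinal, and a measurable cardinal has infinitely many inaccessibles below it \cite[Chp.~10]{jech}. Since $|L|<\kappa_i$ for some $i$, the ultrafilter $\mathcal F$ is principal, say at $\ell$. Then $m(k)=k(\ell)$ for all $k$, and $h$ is the evaluation at $\ell$ by \eqref{eq:natural}.
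\end{proof}

\subsection{Admissible sets and their decoder}

Equality in $T$ is not locally constant, since two exceptions can be identified at a later stage. We therefore need a larger class.

\begin{definition}[equational propositions]
A proposition $\phi$ is \emph{equational} if it follows from
\[
j(\phi)\defeq\forall t,t'\in T.\ \big((\phi\to t=t')\to t=t'\big).
\]
A subset is equational if membership in it is an equational proposition for each element of the ambient set.
\end{definition}

\begin{lemma}\label{lem:equational}
Equations between elements of $T$ are equational, and so are decidable propositions. Equational propositions are closed under conjunction and under universal quantification over arbitrary sets.
\end{lemma}
\begin{proof}
For the equation $t=t'$, instantiate $j$ at $t,t'$. A true proposition is trivially equational, and $j(\bot)$ is false by \eqref{eq:nontrivial}. Finally, $j$ is monotone. Hence $j(\forall i.\,\phi_i)$ implies $j(\phi_i)$, and so $\phi_i$, for each $i$. Conjunction is a special case.
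\end{proof}

\begin{definition}[admissible sets]
A set $P$ is \emph{admissible} if $\eta:P\to\widehat P$ is injective and its image is equational.
\end{definition}

By Lemma~\ref{lem:constant}(1), an admissible set has decidable equality.

\begin{lemma}\label{lem:admissible}
Locally constant sets and equational propositions are admissible. Admissible sets are closed under dependent sums over admissible sets, and under dependent products over arbitrary sets.
\end{lemma}
\begin{proof}
We first note that $P$ is admissible as soon as there is an injection $f:P\to L$ with equational image into \emph{some} locally constant set. Indeed, $f=g\circ\eta$, where $g\defeq\eta_L^{-1}\circ\widehat f$ is injective. Hence $\eta$ is injective, and $\ell$ lies in its image if and only if $g(\ell)$ lies in the image of $f$. The first sentence of the lemma follows, taking $L=1$ for a proposition.

Let $P_i$ be admissible for $i\in I$. The injection $\prod_iP_i\to\prod_i\widehat{P_i}$ has a locally constant codomain by Lemma~\ref{lem:constant}. Its image consists of those $\ell$ for which every $\ell_i$ is in the image of $\eta$. This is equational by Lemma~\ref{lem:equational}.

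Let $P$ and all $Q_p$, for $p\in P$, be admissible. The set
\[
L\defeq\sum_{\ell\in\widehat P}\ \prod_{p\in\eta^{-1}(\ell)}\widehat{Q_p}
\]
is locally constant. Since $\eta^{-1}(\eta\,p)=\{p\}$, we have an injection $\sum_pQ_p\to L$ which sends $(p,q)$ to $(\eta\,p,\ p\mapsto\eta\,q)$. A pair $(\ell,n)$ lies in its image if and only if $\ell$ is in the image of $\eta$ and, for all $p\in\eta^{-1}(\ell)$, so is $n(p)$. This is again equational.
\end{proof}

\begin{lemma}\label{lem:decoder}
The class of admissible sets has a decoder.
\end{lemma}
\begin{proof}
Let $P$ be admissible and $h:T^P\to T$. Define $h':T^{\widehat P}\to T$ by $h'(k)\defeq h(k\circ\eta)$. By Lemma~\ref{lem:constant}(3), $h'$ is constant or an evaluation. The two cases exclude each other: on constant functions an evaluation is the identity of $T$, which is not constant by \eqref{eq:nontrivial}.

If $h'$ is constant with value $t$, we put $d_P(h)\defeq\inr\,t$. This value is unique, because two candidates $t$ and $t'$ are both equal to $h'(\lambda\ell.\,t)$.

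Suppose that $h'$ is the evaluation at $\ell$. For $t,t'\in T$, let $k_{t,t'}:\widehat P\to T$ send $\ell$ to $t$ and all other elements to $t'$. This is possible as $\widehat P$ has decidable equality. If $h'$ were also the evaluation at some $\ell'\neq\ell$, then applying it to $k_{t,t'}$ would give $t=t'$ for all $t,t'$. So $\ell$ is unique.

Let $\phi$ be the proposition that $\ell$ lies in the image of $\eta$. We prove $j(\phi)$. Take $t,t'$ such that $\phi$ implies $t=t'$. For $p\in P$, either $\eta\,p\neq\ell$, or else $\phi$ holds and $t=t'$. In both cases $k_{t,t'}(\eta\,p)=t'$. Therefore
\[
t=h'(k_{t,t'})=h(\lambda p.\,t')=h'(\lambda\ell'.\,t')=t'.
\]
Since $P$ is admissible, $\phi$ follows. There is thus a unique $p$ with $\eta\,p=\ell$, and we put $d_P(h)\defeq\inl\,p$.

In both cases, $d_P(h)$ is uniquely characterised in terms of $h$ and $\eta$. As $\eta$ is natural, $d$ commutes with bijections.
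\end{proof}

\subsection{Admissible groupoids and universes}

A groupoid is \emph{admissible} if all its hom-sets are. A type of $\GG(\EE)$ is admissible if all its fibres are.

\begin{lemma}\label{lem:formers}
The types $\zero$, $\one$, $\N$, $T$, and $\BB$ are admissible. Admissible types are closed under $\Pi$, $\Sigma$, binary sums, and identity types.
\end{lemma}
\begin{proof}
The type formers are computed fibrewise, and we use Lemmas~\ref{lem:equational} and~\ref{lem:admissible} throughout. The hom-sets of a discrete groupoid are the equations between its objects. These are equational for $T$, and they are decidable for $\zero$, $\one$, $\N$, and for any admissible set. The last case covers identity types. The only hom-set of $\BB$ is constant, and a hom-set of a sum is a hom-set of a summand or empty.

In a $\Sigma$-type, we have
\[
\Hom\big((a,u),(a',u')\big)=\sum_{p\in\Hom(a,a')}\Hom(p_*u,u'),
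\]
which is admissible. In a $\Pi$-type, $\Hom(f,g)$ is the subset of $\prod_a\Hom(f\,a,g\,a)$ given by the naturality conditions. These are universally quantified equations in admissible sets, so they form an equational proposition. The subset is therefore a dependent sum of admissible sets.
\end{proof}

The lemma does not cover the standard universes of $\GG(\EE)$, whose morphisms are arbitrary isomorphisms. We replace them by universes of codes, in the style of induction--recursion~\cite{ir}.

\begin{lemma}\label{lem:universes}
There is a model $\GG'$ of MLTT with the contexts of $\GG(\EE)$, in which every type $A$ names an admissible type $\El\,A$ of $\GG(\EE)$ with the same terms and context extension. The map $\El$ strictly preserves $\Pi$, $\Sigma$, $\zero$, $\one$, $\N$, sums, and identity types. The types $T$ and $\BB$ have closed names in the lowest universe.
\end{lemma}
\begin{proof}
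We construct groupoids $V_i$ of codes by recursion on $i$. Fix $i$, and consider pairs of a $\VV_{i+1}$-small closed type $V$ and a $\VV_i$-small family $\El$ over it. Define a new such pair $\Phi_i(V,\El)$ as the sum of the following types, each carrying the indicated family:
\begin{itemize}
\item one point for each of $\zero,\one,\N,T,\BB,V_0,\ldots,V_{i-1}$, carrying that type;
\item two copies of $\Sigma(a:V).\,(\El\,a\to V)$, which at $(a,f)$ carry the $\Pi$-type and the $\Sigma$-type of $\El\circ f$ over $\El\,a$;
\item $V\times V$, carrying $\El\,a+\El\,a'$ at $(a,a')$;
\item $\Sigma(a:V).\,\El\,a\times\El\,a$, carrying $x=y$ at $(a,x,y)$.
\end{itemize}
The operation $\Phi_i$ preserves inclusions of full subgroupoids which are compatible with $\El$. Starting from the empty groupoid and taking unions at limit ordinals, we obtain a chain $(V^\alpha)_{\alpha\leq\kappa_i}$ of such inclusions. Let $V_i\defeq V^{\kappa_i}$.

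The category $\CC$ and the fibres of $\El$ are $\kappa_i$-small. An object of $\Phi_i(V_i)$ at any stage therefore involves fewer than $\kappa_i$ objects of $V_i$. By regularity, it lies in $\Phi_i(V^\alpha)$ for some $\alpha<\kappa_i$. The full inclusion $V_i\to\Phi_i(V_i)$ is thus an isomorphism. Its inverse provides a constructor on codes for each type former, and $\El$ preserves these constructors strictly.

By transfinite induction, each $V^\alpha$ and its family are admissible. The successor step is Lemma~\ref{lem:formers}. At a limit, each hom-set already occurs at an earlier step, since the inclusions are full.

As $\Phi_{i+1}$ only has one more summand than $\Phi_i$, the same induction exhibits $V_i$ as a full subgroupoid of $V_{i+1}$, compatibly with $\El$ and the constructors. We define $\Ty_i(\Gamma)$ in $\GG'$ to be the set of terms of $V_i$ in context $\Gamma$, and $\Ty$ to be the union of the $\Ty_i$. Terms of $A$ are terms of $\El\,A$. The type formers are the constructors on codes, with all term formers inherited from $\GG(\EE)$. The universe $\UU_i$ is the code for $V_i$ in $V_{i+1}$, so that $\Tm(\Gamma,\UU_i)=\Ty_i(\Gamma)$.
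\end{proof}

We can now assemble the model.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(\GG')^T$. It is consistent since $T$ has no global element. By Lemmas~\ref{lem:decoder-term}, \ref{lem:decoder}, and~\ref{lem:universes}, every type of $\GG'$ is decodable. By Lemma~\ref{lem:criterion}, every type of $(\GG')^T$ is separated, and $X\defeq(\BB,\lambda t.\,b)$ is not a set.
\end{proof}

The theorem applies in particular to a type variable. Hence $(X:\UU_i)\to\sep(X)$ is inhabited in the model for every $i$.

\summary{With the generic non-empty set as the type of exceptions, paths can be decoded in every admissible groupoid. These groupoids are closed under the type formers and include a hierarchy of universes.}

\section{Consequences: Optimality and Truncations}\label{sec:consequences}

Rieger~\cite{rieger} and Nishimura~\cite{nishimura} classified the intuitionistic formulas in one variable. Up to equivalence, they are $\bot$, $\top$, the formulas
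\[
g_0=a,\quad g_1=\neg a,\quad g_2=\neg\neg a,\quad g_3=\neg\neg a\to a,\quad g_{n+4}=g_{n+3}\to(g_n\vee g_{n+1}),
\]
and the disjunctions $g_n\vee g_{n+1}$. One has $g_2\vdash g_4$, and $g_n\vee g_{n+1}\vdash g_{n+4}$ for all $n$. By induction, $g_2\vdash g_n$ for all $n\geq4$. This gives the form of the classification that we need:
\begin{equation}\label{eq:rn}
\text{either }\neg\neg a\vdash\varphi,\text{ or }\varphi\text{ is equivalent to one of }\ \bot,\ a,\ \neg a,\ a\vee\neg a,\ \neg\neg a\to a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
An entailment $\varphi\vdash\psi$ gives a function $\varphi(A)\to\psi(A)$ for every type $A$. If $\varphi\vdash a\vee\neg a$, then $H_\varphi$ follows from Lemma~\ref{lem:hedberg}(1).

Otherwise, \eqref{eq:rn} leaves two cases. If $\varphi$ is equivalent to $\neg\neg a\to a$, then $H_\varphi$ is refuted in the model of Theorem~\ref{thm:two}. If $\neg\neg a\vdash\varphi$, consider $\BB$ in the ordinary groupoid model. The family $\neg(x=y)$ over $\BB\times\BB$ is empty, so $\neg\neg(x=y)$ has a term, and so does $\varphi(x=y)$. As $\BB$ is not a set, $H_\varphi$ fails.
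\end{proof}

The groupoid model validates function extensionality. Together with Lemma~\ref{lem:hedberg}(2), the same proof therefore shows that MLTT with function extensionality proves $H_\varphi$ if and only if $\varphi\vdash\neg\neg a\to a$. Up to equivalence, stability is the only condition gained by assuming extensionality.

The models also have a by-product. It is suspected in \cite[Sec.~1]{keca} that weak propositional truncations cannot be defined in MLTT. This holds in a strong form.

\begin{corollary}
MLTT is consistent with the negation of the statement that every type in $\UU_0$ has a weak propositional truncation.
\end{corollary}
\begin{proof}
In the model of Theorem~\ref{thm:two}, this statement would make $X$ a set by Lemma~\ref{lem:hedberg}(3).
\end{proof}

\summary{Among propositional conditions in one variable, decidability is the weakest one for which Hedberg's theorem holds in plain MLTT. With function extensionality, the weakest one is stability.}

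\section{Open Problems and Future Directions}\label{sec:open}

Theorem~\ref{thm:optimal} treats propositional conditions only. The most natural condition outside its scope is that equality is co-semidecidable, that is, logically equivalent to $(n:\N)\to f\,x\,y\,n=0$ for some $f:X\to X\to\N\to\N$. A related condition is that $X$ carries a tight apartness relation. Both imply that $X$ is separated, and so make it a set in the presence of function extensionality. We do not know whether they do so in plain MLTT.

The model of Theorem~\ref{thm:main} is built from groupoids, while the models of Theorem~\ref{thm:higher} make only one chosen type separated. We have not combined the two. Is it consistent that every type is separated while some type is not an $m$-type for any $m$?

Finally, the proof of Theorem~\ref{thm:two} is constructive, whereas Lemma~\ref{lem:constant} relies on classical set theory. A constructive proof of Theorem~\ref{thm:main} might give the stability of equality a computational meaning, as a control operator which catches the path passed to a continuation.

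\end{document}
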